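\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathbb G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Indices of dual ABJ theories]
{Equality of the superconformal indices of the orthosymplectic
and unitary ABJ theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the superconformal indices of the Chern--Simons--matter
theories with gauge groups $O(2N+M)_2\times USp(2N)_{-1}$ and
$U(N+M)_4\times U(N)_{-4}$ coincide for all $N$ and $M=0,1,2$, as
predicted by a conjecture of Aharony, Bergman and Jafferis.
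The main step is a factorization of the $O(n)$ average of a Ruijsenaars
type wave function into two Gaussian integrals.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Dualities of supersymmetric gauge theories predict many identities for
hypergeometric integrals. In 2008, Aharony, Bergman and Jafferis
\cite{abj} conjectured that the $\mathcal N=5$ theories with gauge groups
$O(2N+M)_2\times USp(2N)_{-1}$ are equivalent to the $\mathcal N=6$
theories with gauge groups $U(N+M)_4\times U(N)_{-4}$. The precise
matching of the three cases $M=0,1,2$ was given in \cite{cghnp}.
The conjecture implies that the superconformal indices \cite{kim,iy} of
the two theories are equal. This was checked to a finite order for small
$N$ in \cite{cghnp,hno}, and the limit $N\to\infty$ was studied in
\cite{cghnp}. The simpler statement for partition functions on the
round three-sphere was related in \cite{honda} to a conjecture of
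\cite{ghm}, and it was established by Kubo \cite{kubo}. The Fermi gas
method used there rests on the Cauchy determinant, which is not available
for the index. To our knowledge, the index identity has remained open.
We prove it below for all $N$, in all three cases, and with the flavor
fugacity included.

Let $v$ be a formal variable and $q=v^4$. We write
$(a;q)_\infty=\prod_{j\geq0}(1-aq^j)$, and several arguments or a sign
$\pm$ stand for a product. The group $\G=\T\times\Z$ is written additively.
For $x=(z,m)\in\G$ we call $z$ the fugacity and $m$ the flux, and we set
$$
\gamma(x)=z^m,\qquad \la x,x'\ra=z^{m'}z'^{\,m},\qquad
H(x)=v^{|m|}\frac{(v^{3+2|m|}z^{\pm1};q)_\infty}
{(v^{1+2|m|}z^{\pm1};q)_\infty}.
$$
Both $\gamma$ and $H$ are even, and
$\gamma(x+x')=\gamma(x)\gamma(x')\la x,x'\ra$.
For $x\in\G^n$, $y\in\G^{n'}$ and $u\in\G$ we use the conventions
$$
\gamma(x)=\prod_i\gamma(x_i),\qquad \la u,x\ra=\prod_i\la u,x_i\ra,\qquad
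H(x-y)=\prod_{i,j}H(x_i-y_j),
$$
and $x+u=(x_1+u,\ldots,x_n+u)$. The number $n$ is the rank of $x$.

A \emph{function} on $\G^n$ assigns to each flux vector a formal Laurent
series in $v$ whose coefficients are Laurent polynomials in the
fugacities. Functions are symmetric in $x_1,\ldots,x_n$, and they may
depend on parameters from $\G$. The lowest power of $v$ at given fluxes
is the order, denoted by $\ord$. A bar means inversion of all fugacities.

Let $G$ be $U(n)$, $O(n)$ or $USp(n)$. A homomorphism $m\colon\T\to G$
and an element $g$ of its centralizer $G_m$ split any representation
into lines, each labelled by a point (eigenvalue, weight) of $\G$.
If $x\in\G^n$ lists the labels of $\C^n$, we put
$$
\int_G f(x)=\sum_m\int_{G_m}f(x)
\prod_{(z',m'),\ m'\neq0}v^{-|m'|}(1-v^{2|m'|}z')\,dg .
$$
The sum is over conjugacy classes, $dg$ is the normalized Haar measure
on the whole group $G_m$, and the product is over the labels of the
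complexified Lie algebra. For $U(n)$ we write $\int f(x)\,dx$. This is
$1/n!$ times the sum over $m\in\Z^n$ of the constant terms of
$\Delta f$, where
$$
\Delta(x)=\prod_{i\neq j}v^{-|m_i-m_j|}(1-v^{2|m_i-m_j|}z_i/z_j).
$$
With $\mu=(a,0)$, where $a$ is the flavor fugacity, the two indices are
\begin{align}
I_U&=\iint\gamma(x)^4\gamma(y)^{-4}H(x-y+\mu)H(x-y-\mu)\,dx\,dy,
\label{IU}\\
I_{OSp}&=\int_{O(2N+M)}\int_{USp(2N)}\gamma(u)\gamma(t)^{-1}H(u-t+\mu).
\label{IO}
\end{align}
Here $x,y,u,t$ have ranks $N+M$, $N$, $2N+M$, $2N$.
The equality $I_U=I_{OSp}$ is Theorem~\ref{th:main}.

A \emph{term} of a multiple integral is the contribution of fixed fluxes.
The integral converges if the orders of its terms tend to infinity,
and it can then be summed in any order. In particular, a double series
converges if its terms tend to zero in the first index uniformly in the
second, and in the second when the first is fixed.

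To estimate orders, we denote
$$
[x]=\sum_i m_i,\quad \|x\|=\sum_i|m_i|,\quad Q(x)=\sum_i m_i^2,\quad
\rho(x)=\sum_{i<j}|m_i-m_j|.
$$
For $h\in\Z+\frac12$ let $d_h(x)$ be the number of fluxes separated from
$0$ by $h$. Then $\|x\|=\sum_hd_h$ and $\rho(x)=\sum_hd_h(n-d_h)$.
For $x\in\G^{n+j}$ and $y\in\G^n$ it follows that
\begin{equation}\label{eps}
\begin{gathered}
\ord H(x-y)=\rho(x)+\rho(y)+\ve(x,y),\qquad
\rho(x,y)=2\rho(x)+2\rho(y)+\ve(x,y),\\
\text{where}\quad\ve(x,y)=\sum_h\delta(\delta-j),\qquad
\delta=d_h(x)-d_h(y).
\end{gathered}
\end{equation}
Similarly,
\begin{equation}\label{plus}
\sum_{i<j}|m_i+m_j|=\rho(x)-\|x\|+\sum_{h>0}(d_h-d_{-h})^2 .
\end{equation}
Thus the densities for $U(n)$, $O(n)$, $USp(n)$ have orders
$-2\rho(x)$, $\|x\|-\rho(x)$, $-\|x\|-\rho(x)$.
We write $f\in\cB$ if $\ord f-\rho$ is bounded below, and $f\in\cH$ if
it tends to infinity with the fluxes. With the topology defined by
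$\inf(\ord f-\rho)$, the space $\cH$ is closed in $\cB$.

Finally, a constant term is unchanged if each integrated fugacity $z$ is
replaced by $zv^\lambda$ with a real \emph{weight} $\lambda$. For $O(n)$
and $USp(n)$ the weights must be an odd function of the flux.
The order of a term is therefore at least the sum of the orders of its
factors after this substitution. A factor $H(x_i-y_j)$ keeps its order if
$|\lambda-\lambda'|\leq1+2|m-m'|$, and a density keeps its order if
$|\lambda-\lambda'|\leq2|m-m'|$ for all pairs of its variables. All weights
used in the estimates below satisfy these conditions.

\section{Chain integrals}

We take $u\in\G$, an integer $k$ (the level), $x\in\G^{n+j}$,
$y\in\G^n$, and introduce the kernel
$$
B^j_{k,u}(x,y)=\frac{\gamma(x)^k\la u,x\ra}{\gamma(y)^k\la u,y\ra}\,H(x-y),
\qquad \overline{B^j_{k,u}(x,y)}=B^{-j}_{k,u}(y,x).
$$
A \emph{chain} $B^{j_1}_{k_1,u_1}\cdots B^{j_s}_{k_s,u_s}$ is the integral
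of $\prod_bB^{j_b}_{k_b,u_b}(x^{b-1},x^b)$ over the inner nodes
$x^1,\ldots,x^{s-1}$. Rank zero is allowed. In each chain the levels take
only the values $0$ and $k$, for some $k$. We define
$$
l_b=j_b-|k|\cdot\#\{b'<b:\ k_{b'}\neq k_b\},\qquad
\delta_b=d_h(x^{b-1})-d_h(x^b).
$$
The chain is called \emph{good} if the linking numbers $l_b$ of any two
factors with equal levels differ by at most one.

\begin{theorem}\label{th:chain}
Fix the fluxes of $x^s$ and of the parameters. The terms of a chain
have order at least
\begin{equation}\label{chain}
\rho(x^0)+\sum_h\sum_b\delta_b(\delta_b-l_b)-O(1),
\end{equation}
uniformly in $x^0$. A good chain converges. If, in addition, $x^s$ has
rank zero, then it belongs to $\cB$ when all $|l_b|\leq1$, and to $\cH$
when all $l_b\in\{0,-1\}$.
\end{theorem}
\begin{proof}
By (\ref{eps}), the integrand has order
$\rho(x^0)+\rho(x^s)+\sum_h\sum_b\delta_b(\delta_b-j_b)$.
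For $k=0$ this is (\ref{chain}). Otherwise we may assume $k>0$.
Let $p_a$ and $p_a'$ count the factors of levels $0$ and $k$ to the left of
the node $x^a$. We give the variables of this node the weights
$\lambda_a\chi(m)$, where $\lambda_a=\theta+p_a-p_a'$.
Here $\chi$ varies slowly, $|\chi|\leq1$, $\chi(m)=\sgn m$ for large $|m|$,
and $\chi$ vanishes at the fluxes of $x^s$. If $\theta\neq0$, we require it
to vanish at the fluxes of $x^0$ as well.

Write $d_a=d_h(x^a)$. The Gaussians in a factor of level $k$ acquire the
order $k\sum_h(\lambda_{b-1}d_{b-1}-\lambda_bd_b)+O(1)$. For large $|h|$ we
have $\sum_b(p'_{b-1}d_{b-1}-p'_bd_b)=0$, so the total gain is
$\sum_h\sum_b\delta_b(j_b-l_b+\theta k_b)+O(1)$.
The choice $\theta=0$ proves (\ref{chain}).

If the fluxes of $x^0$ are fixed, then $\theta$ is free and
$\sum_b\delta_b=0$ for large $|h|$. We can thus shift the linking numbers
of each level by any constant. For a good chain we bring all of them to
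$[-\frac12,\frac12]$ and obtain the bound
$\frac12\sum_h\sum_b\delta_b^2-O(1)$, which tends to infinity.

If all $|l_b|\leq 1$, the summands in (\ref{chain}) are nonnegative.
If all $l_b\in\{0,-1\}$, they vanish for a given $h$ only when
all $\delta_b\leq0$. Since $d_s=0$, this forces all $d_a=0$.
\end{proof}

\section{Exchange relations}

For $y\in\G^f$ and $\zeta=(w,\ell)\in\G$ we consider the integral over
$x\in\G^n$
$$
Z_{n,k}(y;\zeta)=\int\gamma(x)^k\la\zeta,x\ra H(x-y)\,dx,
$$
and we put $c_k(\zeta)=(-1)^{(k-1)\ell}\gamma(\zeta)$. For a vector
argument, $c_k$ again denotes the product over the components.

\begin{theorem}\label{th:local}
Let $n,n'\geq0$ and $n+n'=f+k$. If $k>0$, then
\begin{equation}\label{GK}
Z_{n,-k}(y;\zeta)=c_k(\zeta)\gamma(y)^{-k}\la\zeta,y\ra Z_{n',k}(y;-\zeta).
\end{equation}
If $k=0$ and $n-n'\in\{0,1\}$, then
\begin{equation}\label{Ah}
Z_{n,0}(y;\zeta)=H(\zeta)^{n-n'}\la\zeta,y\ra Z_{n',0}(y;-\zeta).
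\end{equation}
\end{theorem}
\begin{proof}
Both sides converge formally by Theorem~\ref{th:chain}. We prove the
identities for complex $v$, $0<|v|<1$, and distinct fugacities of the $y_j$.
The series below converge locally uniformly in $v$, so the formal
statement follows. Let $r=n+n'>0$. Fractional powers are defined by fixed
logarithms.

We first take $\xi\neq0$ and small $a_j,b_j$, and set
$$
F(X)=\prod_{j=1}^f\frac1{(a_jX,b_j/X;q)_\infty},\qquad
E(X)=\prod_{j=1}^f(q^{1/2}a_jX,q^{1/2}b_j/X;q)_\infty .
$$
Put $A_+=\xi\prod_j(-a_j)$ and $A_-=\xi^{-1}\prod_j(-b_j)$ if $k=0$, and
$A_\pm=0$ if $k>0$. For a series $K=\sum K_lX^l$ over a coset of $\Z$,
let $G^\pm K\in\C^r$ have the components
$$
(G^\pm K)_c=\sum_{l\equiv c\bmod r}K_l\,\xi^{l/r}q^{\pm l^2/2r}.
$$
Let $J_n=\{\frac{1-n}2,\ldots,\frac{n-1}2\}$. We define
$U_\alpha=G^+(X^\alpha F)$ for $\alpha\in\frac{n-1}2+\Z$ and
$V_\beta=G^-(X^\beta E)$ for $\beta\in J_{n'}$. By Cauchy's estimate,
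$E_l=O(|q^{l^2/2f}(a_1\cdots a_f)^{l/f}|)$ as $l\to+\infty$, and similarly
as $l\to-\infty$. Hence the $V_\beta$ converge if
$|q^{(1-n')/2}A_\pm|<1$.

We pair the component $c$ of $U_\alpha$ with the component $r/2-c$ of
$V_\beta$. Then
$$
U_\alpha\cdot V_\beta=\sum_{\nu\in\Z+1/2}\xi^\nu q^{\nu(\alpha-\beta)/2}\,
\mathrm{Coeff}_{X^{r\nu-\alpha-\beta}}\bigl(F(q^{\nu/2}X)E(q^{-\nu/2}X)\bigr).
$$
For $\nu=i+\frac12>0$ the last product equals
$$
\prod_{j=1}^f\frac{(q^{(1-\nu)/2}a_jX;q)_i}{(q^{-\nu/2}b_j/X;q)_{i+1}}
=\prod_{j=1}^f(-q^{-1/4}a_jX)^i\,\bigl(1+O(1/X)\bigr),
$$
where $(a;q)_i=(a;q)_\infty/(aq^i;q)_\infty$. Negative $\nu$ are treated
symmetrically. Therefore
\begin{equation}\label{orth}
U_\alpha\cdot V_\beta=
\begin{cases}0,&|\alpha+\beta|<r/2,\\
\xi^{1/2}q^{(\alpha-\beta)/4}/(1-q^{-\beta}A_+),&\alpha+\beta=r/2.
\end{cases}
\end{equation}

Next we evaluate the determinant $D$ of the $r$ consecutive rows
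$U_\alpha$ starting from $\alpha_0=\frac{1-n}2$. The map $G^+$ annihilates
the $q$-differences $X^rK(X)-\xi q^{r/2}K(qX)$. Taking
$K=X^{\alpha_0}F\prod_j(1-b_j/X)$, we find that
$G^+(X^{\alpha_0}FP)=0$, where
$$
P(X)=X^k\prod_j(X-b_j)-\xi q^{(1+n')/2}\prod_j(1-a_jX).
$$
The change $a_1\to qa_1$ multiplies $F$ by $1-a_1X$. It thus multiplies
$D$ by the determinant of $1-a_1X$ acting on $\C[X]/(P)$, which is
$\prod_j(1-a_1b_j)/(1-q^{(1+n')/2}A_+)$. We iterate this to the limit
$a_1=0$ and do the same for the other $a_j$. The relation with $\alpha_0-1$
in place of $\alpha_0$ then shows that $b_1\to qb_1$ divides $D$ by
$1-q^{(1-n')/2}A_-$. This gives
$$
D=\frac{(q^{(1+n')/2}A_+,\,q^{(1-n')/2}A_-;q)_\infty}
{\prod_{i,j}(a_ib_j;q)_\infty}\;D|_{a=b=0}.
$$

Let $U$ and $V$ be the matrices with the rows $U_\alpha$, $\alpha\in J_n$,
and $V_\beta$. By (\ref{orth}), $UV^T=0$. Hence, for all $n'\times r$
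matrices $Y$,
\begin{equation}\label{det}
\det\begin{pmatrix}U\\Y\end{pmatrix}=C\det(YV^T),\qquad
C=C_0\frac{(q^{(1-n')/2}A_+,\,q^{(1-n')/2}A_-;q)_\infty}
{\prod_{i,j}(a_ib_j;q)_\infty}.
\end{equation}
Indeed, both determinants are alternating forms of top degree on the
quotient by the row space of $U$. To find $C$, we take for $Y$ the last
$n'$ rows of $D$, for which $YV^T$ is triangular by (\ref{orth}).
We get $C_0=\pm q^{e/2r}$ with
$e=\sum_{J_n}\alpha^2+\sum_{J_{n'}}\beta^2$. The components of $U_\alpha$
are integrals of $X^\alpha F$ against theta functions, over a contour
separating the two families of poles of $F$. In this form (\ref{det})
continues analytically in $a_j$ and $b_j$.

We now return to the integrals. For $x=(z,m)$ let $X=zq^{m/2}$, so that
$\bar X=z^{-1}q^{m/2}$. For either sign of $m$,
\begin{equation}\label{fact}
(-z)^m\frac{(v^3X^{\pm1};q)_\infty}{(v\bar X^{\pm1};q)_\infty}=H(x),\qquad
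(-z)^m\frac{(v^2X^{\pm1};q)_\infty}{(v^2\bar X^{\pm1};q)_\infty}=1 .
\end{equation}
Let $y_j=(z_j,m_j)$, and choose
\begin{gather*}
a_j=vz_j^{-1}q^{-m_j/2},\qquad b_j=vz_jq^{m_j/2},\qquad
\xi=\omega q^{p/2},\\
\omega=(-1)^fwz_1\cdots z_f,\qquad p=\ell+[y].
\end{gather*}
The one-variable integrand of $Z_{n',k}(y;-\zeta)$ becomes
$$
(-1)^{[y]}\gamma(y)\,z^{rm-p}\omega^{-m}E(X)\bar F(\bar X),
$$
where $\bar F$ has the parameters $\bar a_j,\bar b_j$. The density is
$\Delta=\det(X_i^\beta)\det(\bar X_i^\beta)$, $\beta\in J_{n'}$, so
$Z_{n',k}$ is a determinant of one-variable integrals. In these we use a
fixed contour in $\bar X$ separating the poles of $\bar F$. This is
allowed, since the poles on the wrong side of $|z|=1$ are cancelled by
zeros of $E$. We then expand $E$ and apply
$$
\int z^{rm-p}\omega^{-m}X^l\bar X^{l'}dx
=\omega^{-p/r}\,\xi^{l/r}q^{-l^2/2r}\,\bar\xi^{\,l'/r}q^{l'^2/2r},
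\qquad l-l'\equiv p\bmod r,
$$
the integral being zero for other $l-l'$. The double series in $m$ and $l$
converges absolutely when the $V_\beta$ do. With
$\kappa=(-1)^{[y]}\gamma(y)\omega^{-p/r}$, we obtain
\begin{equation}\label{Zdet}
Z_{n',k}(y;-\zeta)=\kappa^{n'}\det(YV^T)
=\kappa^{n'}C^{-1}\det\begin{pmatrix}U\\Y\end{pmatrix}.
\end{equation}
Here $Y$ has the rows $G^+(X^\beta\bar F)$, $\beta\in J_{n'}$, formed with
$\bar\xi$, and its column $c$ contains the components $r/2-c-p$.
For $k=0$ we have $q^{(1-n')/2}A_\pm=v^{2+n-n'}(wq^{\ell/2})^{\pm1}$, so
the computation is valid near the circle $|wq^{\ell/2}|=1$ whenever
$|n-n'|\leq1$. The one-variable integrals are Laurent series in $w$ which
converge near $|w|=1$ too, because $H(x)=O(|v|^{|m|})$. Thus the outer
terms of (\ref{Zdet}) remain equal on the unit circle.

Inverting all fugacities and exchanging $n$ with $n'$, we get a similar
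formula for $Z_{n,-k}(y;\zeta)$, with a constant $C'$. It contains the same
$r\times r$ determinant, up to a fixed permutation and a cyclic shift of
the columns by $p$. Hence
$$
Z_{n,-k}(y;\zeta)=\pm(-1)^{(r-1)p}\kappa^{-r}(C/C')\,Z_{n',k}(y;-\zeta).
$$
The product of this sign and $C_0/C_0'=\pm1$ depends only on $n$ and $n'$.
It equals $1$, since for $f=0$, $k=r$, $\zeta=0$ both integrals equal $1$.
Put $\Sigma=y_1+\cdots+y_f$. Then
$\omega^p=(-1)^{fp}\gamma(\zeta+\Sigma)$, and by (\ref{fact}) the
denominators in $C/C'$ contribute
$(-1)^{(f-1)[y]}\gamma(y)^f\gamma(\Sigma)^{-1}$. Collecting these factors
gives (\ref{GK}). For $k=0$ the numerators in $C/C'$ combine with
$c_0(\zeta)=(-w)^\ell$ to give $H(\zeta)^{n-n'}$, again by (\ref{fact}).
\end{proof}

Applied at the middle node, Theorem~\ref{th:local} yields
\begin{align}
B^j_{k,u}B^i_{0,u'}&=c_k(u-u')\,B^{i-k}_{0,u'}B^{j+k}_{k,u},\qquad k>0,
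\label{X1}\\
B^j_{k,u}B^j_{k,u'}&=B^j_{k,u'}B^j_{k,u},\label{X2}\\
B^j_{k,u}B^{j+1}_{k,u'}&=H(u-u')\,B^{j+1}_{k,u'}B^j_{k,u}.\label{X3}
\end{align}
These moves preserve the set of linking numbers of each level. By
Theorem~\ref{th:chain}, they can be performed inside any good chain.

\begin{remark}
Equalities (\ref{GK}) and (\ref{Ah}) are index forms of the dualities of
Giveon and Kutasov \cite{gk} and of Aharony \cite{aha}, see also
\cite{hyy}. Relation (\ref{X1}) is the brane move of \cite{hw}. We included
a proof because all background fluxes and signs are needed. Determinants
of one-variable integrals were used for such transformations in
\cite{rains}, and (\ref{det}) is close to the half-index identities of
\cite{dgp}. The evaluation of $D$ by telescoping and iteration of a
parameter shift uses the technique of \cite{wz,spi}.
\end{remark}

\section{A Fourier transformation}

We need three limits of large flux. Let $f^{[s]}$ denote the result of
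replacing every fugacity $z_i$ in $f$ by $z_iv^{-s}$.

\begin{theorem}\label{th:lim}
Let $f$ be supported on one $S_n$-orbit of fluxes. Suppose that the
relevant $f^{[s]}$ is a Laurent series in $v^{1/2}$ with Laurent polynomial
coefficients. Then, as $L\to+\infty$,
\begin{gather}
v^{-nL}\int B^0_{0,(1,L)}(x,y)f(y)\,dy\to f^{[1]}(x),\label{L1}\\
v^{-nL}\int\prod_iz_i^{-2L}\prod_{i\leq j}H(x_i+x_j)\,f(x)\,dx
\to\int_{O(n)}f^{[1/2]},\label{L2}\\
v^{-nL/2}\int\prod_iz_i^{-L}\prod_{i<j}H(x_i+x_j)\,f(x)\,dx
\to\int_{USp(n)}f^{[1/2]}\quad(n\text{ even}).\label{L3}
\end{gather}
\end{theorem}
\begin{proof}
We rescale the integrated fugacities by $v^{-s}$. This removes the
prefactors and turns each $H(z,m)$ into
\begin{equation}\label{Ht}
v^{|m|}\frac{(v^{2+2|m|}z,\,v^{4+2|m|}/z;q)_\infty}
{(v^{2|m|}z,\,v^{2+2|m|}/z;q)_\infty}.
\end{equation}
Divide the variables into groups of equal flux. We separate from $\Delta$
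the Haar densities of these groups, and from (\ref{Ht}) the geometric
series $1/(1-z)$ present for $m=0$. In what remains, the coefficient of
each power of $v^{1/2}$ is a finite combination of products of irreducible
characters $s_\lambda$ of the groups.

The geometric series form Cauchy products $\sum_\lambda s_\lambda
s_\lambda$. These link groups with opposite fluxes or, in (\ref{L1}),
groups of $x$ and $y$ with equal fluxes. In (\ref{L2}) and (\ref{L3}) the
group of flux zero, of size $n_0$, carries Littlewood's product. This is
the sum of $s_\lambda$ over partitions with even rows, respectively even
columns \cite[I.5]{mac}. At a fixed power of $v^{1/2}$ and for large $L$,
only partitions with all parts large can contribute. So the result is
zero if two linked groups differ in size, and otherwise the condition
$\lambda_i\geq0$ can be dropped. By orthogonality, each Cauchy product
then identifies the fugacities of the two groups, up to inversion in
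(\ref{L2}) and (\ref{L3}). Littlewood's product gives the average over
$O(n_0)$ or $USp(n_0)$, because this average of $s_\lambda$ is $1$ for
even rows, respectively columns, and $0$ otherwise.

After this restriction, the collection of pairs $(z,|m|)$ in (\ref{Ht}) is
invariant under $z\to1/z$. The product of the remaining factors
(\ref{Ht}) therefore collapses to $\prod_{m\neq0}v^{|m|}/(1-v^{2|m|}z)$.
In (\ref{L1}) it cancels the rest of $\Delta$. In the other two cases it
leaves the density of the subgroup, since
$\mathfrak{gl}_n=\mathfrak o_n\oplus S^2\C^n$ under $O(n)$ and
$\mathfrak{gl}_n=\mathfrak{sp}_n\oplus\Lambda^2\C^n$ under $USp(n)$.
\end{proof}

For $\sigma,x\in\G^n$ we define the wave function as the good chain
$$
\psi_\sigma(x)=B^1_{0,\sigma_n}\cdots B^1_{0,\sigma_1},
$$
with left end $x$ and right end of rank zero. It is symmetric in $\sigma$
by (\ref{X2}). Relation (\ref{X3}) and changes of variables give
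\begin{equation}\label{bax}
\begin{gathered}
B^0_{0,u}\psi_\sigma=H(\sigma-u)\psi_\sigma,\qquad
\bar\psi_\sigma(x)=\psi_\sigma(-x),\\
\psi_{\sigma+u}(x)=\la u,x\ra\psi_\sigma(x),\qquad
\psi_\sigma(x+u)=\la u,\sigma\ra\psi_\sigma(x).
\end{gathered}
\end{equation}
Give the variables $x_i$ the weights $\theta m$ and the variables
$\sigma_a$ the weights $\chi_a-\theta m$. Here $m$ is the flux of the
variable in question and $|\theta|\leq2$. After this substitution,
\begin{equation}\label{est}
\ord\psi_\sigma(x)\geq
\begin{cases}\rho(x)+\rho(\sigma)&\text{if all }\chi_a=0,\\
\rho(x)+\rho(\sigma)-\|x\|&\text{if all }|\chi_a|\leq1,\end{cases}
\end{equation}
and the same holds for $\bar\psi$. To see this, arrange the fluxes $\ell_a$
of $\sigma$ in decreasing order and give the node of rank $a$ the weights
$n-a+\theta m$. The parameter $\theta$ drops out of the pairings, which
acquire the order $\sum_aa(n-a)(\ell_a-\ell_{a+1})=\rho(\sigma)$, plus
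$\sum_h\sum_a\chi_a\delta_a\sgn h$. The other factors have order
$\rho(x)+\sum_h\sum_a\delta_a(\delta_a-1)$. It remains to note that
$\delta(\delta-1)-|\delta|\geq-\delta$ and $\sum_h\sum_a\delta_a=\|x\|$.

We introduce the transformations
$$
\cS f(\sigma)=\int\bar\psi_\sigma(x)f(x)\,dx,\qquad
\cS^*F(x)=\int\psi_\sigma(x)F(\sigma)\,d\sigma .
$$
By (\ref{est}), they are continuous maps from $\cH$ to $\cB$.

\begin{theorem}\label{th:four}
We have $\psi_\sigma(x)=\psi_x(\sigma)$. The maps $\cS$ and $\cS^*$ preserve
$\cH$ and are inverse to each other. If $f\in\cH$, $g\in\cB$, and the
integral $\cS g$ converges, then
\begin{equation}\label{pars}
\int f\,\bar g\,dx=\int\cS f\;\overline{\cS g}\,d\sigma .
\end{equation}
\end{theorem}
\begin{proof}
Let a prime denote omission of the last component. If the symmetry holds
in rank $n-1$, then (\ref{bax}) gives
\begin{align*}
\psi_\sigma(x)&=\la\sigma_n,x_n\ra\int
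B^0_{0,\sigma_n}(x',y)H(y-x_n)\psi_{\sigma'}(y)\,dy\\
&=\la\sigma_n,x_n\ra\iint
B^0_{0,\sigma_n}(x',y)B^0_{0,x_n}(\sigma',\tau)\psi_\tau(y)\,dy\,d\tau .
\end{align*}
The last integral converges by (\ref{eps}) and (\ref{est}), and it is
symmetric in $x$ and $\sigma$.

Next we claim that, for $\eta\in\G$,
\begin{equation}\label{RS}
\int\bar\psi_\tau(x)H(x-\eta)\psi_\sigma(x)\,dx=B^0_{0,\eta}(\sigma,\tau).
\end{equation}
Let $D_\eta$ denote multiplication by $H(x-\eta)$. It maps $\cB$ to $\cH$,
which justifies changing the order of integration. Formula (\ref{Ah})
with $f=2n-1$ reads
$$
B^{-1}_{0,\tau_n}D_\eta B^1_{0,\sigma_n}
=H(\sigma_n-\tau_n)\la\eta,\sigma_n-\tau_n\ra\,
B^0_{0,\sigma_n}D_\eta B^0_{0,\tau_n}.
$$
We place this between $\bar\psi_{\tau'}$ and $\psi_{\sigma'}$ and apply
(\ref{bax}) on both sides. Then (\ref{RS}) follows by induction.

Let $f$ be a Laurent polynomial supported on one orbit of fluxes, and let
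$f_\eta=B^0_{0,\eta}f$. Then $\cS f_\eta=D_\eta\cS f\in\cH$. By
(\ref{RS}) and the symmetry of $\psi$, we have $\cS^*\cS f_\eta=f_\eta$.
The limit (\ref{L1}) holds in $\cH$, since its left-hand side has order at
least $\rho(x)+\ve(x,y)-O(1)$ uniformly in $L$. So the functions $f_\eta$
span a dense subspace of $\cH$. Hence $\cS$ preserves $\cH$ and
$\cS^*\cS=1$. Inversion of the fugacities exchanges $\cS$ and $\cS^*$.
Finally, (\ref{pars}) follows on inserting $f=\cS^*\cS f$. The resulting
terms tend to zero in the fluxes of $\sigma$ uniformly in those of $x$,
and the integral over $x$ converges for each $\sigma$.
\end{proof}

\begin{remark}
The function $\psi$ is the index of the theory $T[U(n)]$ of \cite{gw} at
trivial axial fugacity. Its hyperbolic analog is the wave function of
Halln\"as and Ruijsenaars \cite{hr}. The above proof of the symmetry is
the one given for that function in \cite{bdkk}. The inversion formula is
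an index version of the fusion to the identity discussed in \cite{bhps}.
\end{remark}

\section{An $O(n)$ integral}

For $\sigma\in\G^n$ we consider the Gaussian integral
$$
W_n(\sigma)=\int\bar\psi_\sigma(x)\gamma(x)^2dx
=B^{-1}_{0,\sigma_1}\cdots B^{-1}_{0,\sigma_n}B^n_{2,0},
$$
which is a good chain. By (\ref{bax}), it vanishes for odd $[\sigma]$, it is
homogeneous of degree $-[\sigma]/2$ in the fugacities, and
\begin{equation}\label{Wshift}
W_n(\sigma+2u)=\gamma(u)^{-2n}\la-u,\sigma\ra W_n(\sigma).
\end{equation}
Split the $n$ arguments into two groups $\sigma,\tau$ whose ranks differ by
$j$. Moving the factor of level $2$ by (\ref{X1}), we find
\begin{equation}\label{Wop}
\iint\bar\psi_\sigma(x)B^j_{2,0}(x,y)\psi_\tau(y)\,dx\,dy
=c_2(\tau)W_n(\sigma,\tau)=\frac{\overline{W_n(\sigma,\tau)}}{c_2(\sigma)}.
\end{equation}

\begin{theorem}\label{th:O}
For every $n$,
\begin{equation}\label{Oint}
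\int_{O(n)}\psi_\sigma(u)=W_n(\sigma)\overline{W_n(\sigma)}.
\end{equation}
\end{theorem}
\begin{proof}
Let $n\geq1$ and $\eta=(1,2L)$. We begin with the limit
\begin{equation}\label{Wlim}
v^{[\sigma]/2-nL}\,W_{n+1}(\sigma,\eta)\to W_n(\sigma),\qquad L\to+\infty .
\end{equation}
Put $\eta$ first in the chain, and number the nodes by their ranks
$a=1,\ldots,n+1$. In the monomial part of the integrand, the fugacity at
the node $1$ has exponent $-2L+O(1)$. The fugacities at the top node $x$
have exponents $2m_i+O(1)$, and all other exponents are bounded. Thus a
nonzero term has $L=[x]+O(1)$.

Let $d_a$ be the value of $d_h$ at the node $a$, and put $d=d_{n+1}$,
$\delta_a=d_a-d_{a-1}$. Since $[x]=\sum_hd\sgn h$, the integrand has order
$$
-nL+\sum_h\Big(\sum_a\delta_a(\delta_a-1)+d(d-1)\Big)-2n\sum_{h<0}d+O(1).
$$
The weights $a-n-1+n\chi(m)$, with $\chi$ as in Theorem~\ref{th:chain}, add
at least $2n\|x\|-O(1)=2nL+4n\sum_{h<0}d-O(1)$.
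Consider a term of order at most $nL+K$, with $K$ fixed. For all but $O(1)$
values of $h$ it must have $\delta_a\in\{0,1\}$ and $d_a\leq d\leq1$, with
$d=0$ if $h<0$. So all its fluxes are bounded, apart from at most one
positive flux at each node. At the top node that flux is $m^*=L+O(1)$.

Suppose that some node has no flux equal to $m^*$. We take the weights
$a-n-1$ and increase them by $1$ for the variables of flux $m^*$ above that
node. This gives the order at least $nL+2L-O(1)$, which is impossible for
large $L$. Hence every node has exactly one flux $m^*$, and only boundedly
many terms remain.

In these terms, take the weights $a-n-1$. The factors linking large and
bounded fluxes multiply to $v^{-nm^*+[x']}(1+O(v^L))$, where $x'$ is the
bounded part of $x$. The constant term then factorizes. The bounded
variables give a term of $W_n(\sigma)$, which forces $[x']=[\sigma]/2$.
The large variables force $m^*=L$. They give the product over $a$ of the
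coefficients of $z^{2L-\ell_a}$ in $H(z,0)$, where $\ell_a$ are the fluxes
of $\sigma$. By (\ref{L1}) with $n=1$, this product is
$v^{2nL-[\sigma]}(1+o(1))$. This proves (\ref{Wlim}).

We also need the bound
\begin{equation}\label{Wbound}
\ord W_n\geq\rho/2 .
\end{equation}
For odd $n$, sort the arguments by flux and assign them alternately to
$\sigma$ and $\tau$, so that $j=1$ and $\ve(\sigma,\tau)=0$. By (\ref{eps})
and (\ref{est}), the integral (\ref{Wop}) has order at least
$\rho(\sigma)+\rho(\tau)=\rho(\sigma,\tau)/2$. For even $n$ the bound now
follows from (\ref{Wlim}). It implies that
$$
R_n(\sigma)=W_n(\sigma)\overline{W_{n+1}(\sigma,\eta)}
$$
belongs to $\cH$. We compute $\cS R_n$ by induction, starting from $R_0=1$.

For $y\in\G^s$ with $s\in\{n-1,n\}$, and for $\alpha,\beta\in\G$, we have
\begin{multline}\label{glue}
\int\overline{W_{n+1}(\sigma-\alpha,\eta-\alpha)}\,H(y-\sigma)
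W_n(\sigma-\beta)\,d\sigma\\
=B^{-n-1}_{2,\alpha}B^1_{0,\eta}B^0_{0,y_1}\cdots B^0_{0,y_s}B^n_{2,\beta}.
\end{multline}
The right-hand side is a good chain. To prove (\ref{glue}), distribute the
factors $B^0_{0,y_i}$ between the two good chains
$$
B^0_{0,y_i}\cdots B^n_{2,\beta},\qquad
B^0_{0,y_j}\cdots B^{-1}_{0,\eta}B^{n+1}_{2,\alpha}.
$$
For $s=n-1$ we give them $\lfloor n/2\rfloor$ and $\lfloor(n-1)/2\rfloor$
such factors. Their last linking numbers are then $0$ and $1$ in some
order, so one chain is in $\cH$ and the other is in $\cB$. For $s=n$ the
extra factor goes to the latter. By (\ref{X3}), their images under $\cS$
are $W_n(\sigma-\beta)$ and $W_{n+1}(\sigma-\alpha,\eta-\alpha)$,
multiplied by the corresponding $H(y_i-\sigma)$. So (\ref{glue}) is a case
of (\ref{pars}).

Now let $y\in\G^{n-1}$ and $u\in\G$. By (\ref{Wshift}) and (\ref{glue}),
$$
(B^{-1}_{0,u}R_n)(y)=\la u,y\ra\gamma(u)^{2n}\,
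B^{-n-1}_{2,0}B^1_{0,\eta}B^0_{0,y_1}\cdots B^0_{0,y_{n-1}}B^n_{2,-2u}.
$$
We move the last factor to the left through the $n$ factors of level $0$,
apply
$$
B^{-n-1}_{2,0}B^{-n}_{2,-2u}=H(2u)\,B^{-n}_{2,-2u}B^{-n-1}_{2,0},
$$
and move $B^{-n-1}_{2,0}$ to the right end. The scalars from (\ref{X1})
multiply to $\la-2u,y\ra\la-2u,\eta\ra\gamma(u)^{-4n}$. The new chain is
$$
B^{-n}_{2,-2u}B^1_{0,\eta}B^0_{0,y_1}\cdots B^0_{0,y_{n-1}}B^{n-1}_{2,0}
=\gamma(u)^{2n}\la u,\eta\ra\int\la u,\sigma\ra H(y-\sigma)
R_{n-1}(\sigma)\,d\sigma,
$$
by (\ref{glue}) in rank $n-1$ and (\ref{Wshift}). Altogether,
$$
B^{-1}_{0,u}R_n=H(2u)\la-\eta,u\ra\,B^0_{0,-u}R_{n-1}.
$$
We apply $\cS$ in rank $n-1$ and use (\ref{bax}). By induction, for
$u\in\G^n$,
\begin{equation}\label{BG}
\cS R_n(u)=\la-\eta,u\ra\prod_{i\leq j}H(u_i+u_j).
\end{equation}

Theorem~\ref{th:four} now gives
$$
R_n(\sigma)=\int\psi_\sigma(u)\la-\eta,u\ra\prod_{i\leq j}H(u_i+u_j)\,du .
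$$
We multiply this by $v^{[\sigma]/2-nL}$ and let $L\to\infty$. The function
$\psi_\sigma(u)$ is homogeneous of degree $[\sigma]$ in the fugacities of
$u$. By (\ref{plus}), (\ref{Ht}) and (\ref{est}), the terms on the right
then have order at least $\|u\|$ for every $L$. So (\ref{L2}) can be
applied termwise. Together with (\ref{Wlim}), it gives (\ref{Oint}).
\end{proof}

\begin{remark}
Formula (\ref{BG}) has the shape of the Bump--Ginzburg integral for the
symmetric square $L$-function \cite{bg}, with $W_n$ in the role of the
theta representation. Likewise, (\ref{RS}) resembles a Rankin--Selberg
integral. No results on these integrals are used here.
\end{remark}

\section{A $USp(2N)$ integral}

We take $M\in\{0,1,2\}$, $n=2N+M$, $u\in\G^n$, and define
$$
\Phi(u)=\iint\gamma(\sigma)^{-1}\gamma(\tau)\,\psi_u(\sigma,\tau)\,
d\sigma\,d\tau,\qquad \sigma\in\G^{N+M},\quad\tau\in\G^N .
$$

\begin{theorem}\label{th:Sp}
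The integral $\Phi$ converges, and
\begin{equation}\label{Spint}
\Phi(u)=\gamma(u)\int_{USp(2N)}\gamma(t)^{-1}H(u-t).
\end{equation}
\end{theorem}
\begin{proof}
We first treat integrals without Gaussians. Let $\sigma,\tau,t$ have ranks
$i,j,i+j$ with $i-j\in\{0,1\}$, and put
$$
P_{i,j}(t;\zeta)=\iint\frac{\la\zeta,\tau\ra}{\la\zeta,\sigma\ra}
H(\sigma-\eta)\psi_t(\sigma,\tau)\,d\sigma\,d\tau .
$$
The terms have order at least $\ve(\sigma,\tau)+\|\sigma\|-O(1)$, uniformly
in the inner fluxes of $\psi$. This tends to infinity, so the order of
integration is immaterial. Write $\psi_t=B^1_{0,t_{i+j}}\psi_{t'}$. We apply
(\ref{Ah}) to the integral over $\tau$ if $i=j$, and to the integral over
$\sigma$ if $i=j+1$. In either case the rank drops by one, and $B^1$
becomes $B^0_{0,-\zeta}$, respectively $B^0_{0,\zeta}$. Then (\ref{bax})
gives
\begin{align*}
P_{i,i}(t;\zeta)&=H(t+\zeta)\,P_{i,i-1}(t';-t_{2i}),\\
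P_{i,i-1}(t;\zeta)&=\la\eta,t_{2i-1}-\zeta\ra H(t-\zeta)\,
P_{i-1,i-1}(t';t_{2i-1}).
\end{align*}
Consequently,
\begin{equation}\label{BF}
P_{N,N}(t;\zeta)=\la\eta,t\ra H(t+\zeta)\prod_{i<j}H(t_i+t_j).
\end{equation}

From this we deduce that, for $F$ supported on one orbit of fluxes in
$\Z^{2N}$,
\begin{equation}\label{FJ}
\iint\frac{\la\zeta,\tau\ra}{\la\zeta,\sigma\ra}\,
\cS^*F(\sigma,\tau)\,d\sigma\,d\tau=\int_{USp(2N)}H(t+\zeta)F(t),
\qquad\sigma,\tau\in\G^N .
\end{equation}
By continuity we may assume that $F$ is homogeneous of some degree $e$.
Then $\cS^*F\in\cH$ is supported on $[\sigma]+[\tau]=-e$. We integrate
(\ref{BF}) against $v^{-NL}F$, take $\eta=(1,-L)$, and let $L\to\infty$.
On the left, $v^{-NL}H(\sigma-\eta)$ tends to $v^{[\sigma]}$. Its order is
at least $[\sigma]\geq-(e+\ve(\sigma,\tau))/2$, so the limit can be taken
termwise. On the right we use (\ref{L3}). The result is $v^{-e/2}$ times
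(\ref{FJ}), with the fugacity $w$ of $\zeta$ replaced by $wv^{-1/2}$.
Comparing the coefficients of the powers of $w$ proves (\ref{FJ}).

We turn to $\Phi$, assuming $n\geq1$. Give $\sigma$, $\tau$ and the inner
nodes of $\psi_u$ the weights $(-M-1)\chi(m)$, $(1-M)\chi(m)$ and
$-M\chi(m)$. The terms of the full multiple integral then have order at
least
$$
\|\sigma\|+\|\tau\|+\sum_h\sum_b\delta_b(\delta_b-1)-O(1),
$$
where $\delta_b$ refer to the chain $\psi_u$. This tends to infinity. We
write $\psi_u=B^1_{0,u_n}\psi_{u'}$ and apply (\ref{GK}) with $k=1$ to the
integral over $\sigma$. This gives
\begin{equation}\label{Phi}
\Phi(u)=\gamma(u_n)\iint\frac{\la u_n,\tau\ra}{\la u_n,\sigma\ra}\,
f(\sigma,\tau)\,d\sigma\,d\tau,\qquad f=B^{1-M}_{1,0}\psi_{u'},
\end{equation}
where now $\sigma,\tau\in\G^N$. The chain $f$ has the linking numbers
$1-M,0,\ldots,0$, so $f\in\cB$. By (\ref{chain}), the terms of the multiple
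integral (\ref{Phi}) have order at least
$$
\sum_h\Big((d_h(\sigma)-d_h(\tau))^2+\delta_1(\delta_1-1+M)
+\sum_{b>1}\delta_b^2\Big)-O(1).
$$
A summand can vanish only if $\delta_1=d_h(\sigma)+d_h(\tau)$ is even and
lies in $\{0,1-M\}$, which forces all $d_h=0$. So this integral converges
too, and (\ref{Phi}) is justified.

The transform $F=\cS f$ is the good chain
$B^{-1}_{0,t_1}\cdots B^{-1}_{0,t_{2N}}B^{1-M}_{1,0}\psi_{u'}$. We move the
factor of level $1$ to the left end. Each $B^{-1}_{0,t_i}$ turns into
$\gamma(t_i)^{-1}B^0_{0,t_i}$, and we evaluate it by (\ref{bax}). We then
move the factor of level $1$ to the right end. This produces $\gamma(u')$
and makes all ranks zero. Hence
$$
F(t)=\gamma(u')\gamma(t)^{-1}H(t-u').
$$
The integral $\cS^*F$ is a good chain by the symmetry of $\psi$. By
(\ref{pars}), it has the same pairing as $f$ with every function supported
on one orbit of fluxes. Thus $f=\cS^*F$.

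We insert this into (\ref{Phi}). Take the weights $\theta m$ for
$\sigma,\tau$ and $-\theta m$ for $t$, where $\theta>0$ is small in terms of
the fluxes of $u$. The loss caused by the pairings with $u_n$ is then at
most $\ve(\sigma,\tau)$. By (\ref{est}), the terms have order at least
$\theta Q(t)-O(1)$, uniformly in $\sigma$ and $\tau$. For fixed fluxes of
$t$ they tend to zero, because $\cS^*$ preserves $\cH$. We may therefore
apply (\ref{FJ}) with $\zeta=u_n$ to each orbit of fluxes of $t$. Since
$H(t+u_n)=H(t-u_n)$ on $USp(2N)$, the result is (\ref{Spint}).
\end{proof}

\begin{remark}
Formula (\ref{BF}) resembles the Bump--Friedberg integral \cite{bf}.
Formula (\ref{FJ}) is an index version of the $S$-duality between
orientifold and orbifold boundary conditions described in \cite{gw}.
\end{remark}

\section{Equality of the indices}

\begin{theorem}\label{th:main}
For all $N\geq0$ and $M\in\{0,1,2\}$ the integrals (\ref{IU}) and (\ref{IO})
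converge, and
$$
I_U=I_{OSp}
$$
as power series in $v$ whose coefficients are Laurent polynomials in $a$.
\end{theorem}
\begin{proof}
In (\ref{IO}) we take the weights $\frac12\sgn m$ for $u$ and
$-\frac12\sgn m$ for $t$. The terms then have order at least
$$
\sum_h\delta(\delta-M+1)+\tfrac12(\|u\|+\|t\|),\qquad
\delta=d_h(u)-d_h(t).
$$
The first sum is nonnegative, so $I_{OSp}$ converges.

The integrand of (\ref{IU}) is $K(x,y)K(-x,-y)$, where
$K(x,y)=B^M_{2,0}(x+\mu,y)$. We claim that
\begin{equation}\label{IUhat}
I_U=\iint\hat K(\sigma,\tau)^2\,d\sigma\,d\tau,\qquad
\hat K=\iint\bar\psi_\sigma(x)K(x,y)\psi_\tau(y)\,dx\,dy .
\end{equation}
Write the right-hand side as an integral over $\sigma,\tau$ and two copies
of $(x,y)$. For fixed fluxes of both copies, the integral over
$\sigma,\tau$ converges and is given by (\ref{pars}). Summing the results
gives the terms of $I_U$. It is therefore enough to show that the terms
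tend to zero in the fluxes of the two copies, uniformly in $\sigma,\tau$.

Let $R$ be the maximum of $1$ and the moduli of the fluxes of both copies
of $y$. We give $x$ and $\tau$ the weights $m/(2R)$, and $y$ and $\sigma$ the
weights $-m/(2R)$. By (\ref{eps}) and (\ref{est}), the order of a term is at
least the sum over the two copies of
$$
\ve(x,y)+\bigl(Q(x)+Q(y)\bigr)/R .
$$
Fix a copy and a sign. Let $\nu$ be the largest modulus of a flux of $x$
with this sign, or $0$ if there is none. The values of $h$ of this sign
contribute at least $-\nu$ to $\ve(x,y)$. So each of the four choices
contributes at least $\nu^2/R-\nu\geq-R/4$. If $R>1$, some flux of $y$ has
modulus $R$ and contributes $R$. For its copy and sign, the range
$\nu<|h|<R$ adds at least $\max(R-\nu,0)$, which makes that one of the four
contributions nonnegative. The order is then at least $R/4$. For bounded
$R$ it tends to infinity with the fluxes of $x$. This proves (\ref{IUhat}).

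By (\ref{bax}) and (\ref{Wop}), with $n=2N+M$,
$$
\hat K^2=a^{2[\sigma]}(-1)^{[\sigma]+[\tau]}\gamma(\sigma)^{-1}\gamma(\tau)\,
W_n(\sigma,\tau)\overline{W_n(\sigma,\tau)}.
$$
The product $W_n\overline{W_n}$ has degree zero in the fugacities. Hence
only terms with $[\sigma]=[\tau]$ survive, and the first two factors may be
replaced by $a^{[\sigma]+[\tau]}=\la\mu,(\sigma,\tau)\ra$. Now
Theorem~\ref{th:O}, the symmetry of $\psi$, and (\ref{bax}) give
\begin{equation}\label{last}
I_U=\iint\gamma(\sigma)^{-1}\gamma(\tau)
\int_{O(n)}\psi_{u+\mu}(\sigma,\tau)\;d\sigma\,d\tau .
\end{equation}

It remains to change the order of integration. For $\theta\in\{0,1\}$ we
give $u$, $\sigma$, $\tau$ the weights $\theta m$, $-\sgn m-\theta m$,
$\sgn m-\theta m$. By the second case of (\ref{est}), the terms of
(\ref{last}) have order at least
$$
\ve(\sigma,\tau)+\|\sigma\|+\|\tau\|+\theta\bigl(Q(\sigma)-Q(\tau)\bigr)
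\geq2\|\tau\|+\theta\bigl(Q(\sigma)-Q(\tau)\bigr).
$$
Here we used $\delta(\delta-M+1)\geq0$ again. The larger of the two bounds
tends to infinity with the fluxes of $(\sigma,\tau)$, uniformly in $u$. For
fixed fluxes of $(\sigma,\tau)$ the integral over $O(n)$ converges. Thus
$I_U=\int_{O(n)}\Phi(u+\mu)$. On $O(n)$ we have $[u]=0$, so that
$\gamma(u+\mu)=\gamma(u)$. By Theorem~\ref{th:Sp}, the last integral is
$I_{OSp}$.
\end{proof}

\begin{remark}
For $N=1$ and $a=1$, the series (\ref{IO}) begins with $1+4v^2+11v^4$ for
$M=0$ and with $1+4v^2+12v^4$ for $M=1$. This agrees with the expansions
in \cite{cghnp}, whose variable is $v^2$. We have not considered a nonzero
background flux for the flavor symmetry, or partition functions on
squashed spheres.
\end{remark}

\end{document}
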